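# Low-latency neural decoding without extra hardware per logical qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

A fault-tolerant quantum computer often has to wait for its decoder before choosing its next operation. The convolutional decoder Rapids keeps up with a distance-19 surface code and makes nearly ten times fewer logical errors than matching, but it takes 20.4 μs to answer on one field-programmable gate array (FPGA). Its timing model has a floor of 7.9 μs, reached with eight FPGAs per logical qubit. Here we show that most of this trade-off can be removed without changing any output of the trained network. When five logical qubits share one pipeline of five FPGAs, an isolated readout is decoded in 8.7 μs at one FPGA per logical qubit. We prove that no backlog builds up, and we bound the latency for every pattern of readouts. Cutting the network into overlapping strips goes below the floor, to 7.5 μs at distance 19 and from 15.8 to 12.5 μs at distance 27, with less than half the hardware per qubit. Lower bounds show that the first design uses the minimum possible arithmetic and is within 22% of the minimum latency for this network. Our latencies are derived in a cycle-level model with the published calibration of Rapids. We have not built the circuits.

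---

A real-time decoder is judged on accuracy, throughput and latency. Insufficient throughput produces a growing backlog [1]. Latency sets the running time of algorithms in which each measurement basis depends on earlier outcomes [2], and resource estimates commonly allow 10 μs for this reaction [3]. Since these algorithms use thousands of logical qubits, the hardware needed per logical qubit matters as well.

Rapids [4], a streaming FPGA version of the Cascade network [5], offers the best combination of these properties that we know of at large distance. At $d=19$ it sustains one round per microsecond, with a logical error rate 240 times below that of union-find. Other recent decoders are either less accurate, smaller or slower. A hybrid FPGA decoder answers in tens of nanoseconds on average, for $d\le7$ [6]. A CPU decoder averages 7 μs at $d=15$, with the accuracy of matching [7]. GARI++ is as accurate as correlated matching, but its FPGA stage averages about 5 μs per round at $d=19$ [8]. Rapids itself needs 20.4 μs on one FPGA and 13.0 μs on two. Its timing model requires three FPGAs per logical qubit to reach 10 μs.

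We give three ways of evaluating the same network sooner or on less hardware: sharing a pipeline among qubits, cutting it into strips, and skipping features that are never read. Each reproduces the outputs of Rapids bit for bit, so its logical error rate carries over without retraining. The ingredients have precedents. Decoders have been shared among logical qubits to save hardware [9,10], and urgent decoding tasks have been given priority [11,12]. Overlapping tiles and the removal of unused values are standard for stencil and image pipelines [13–15]. What is new is that the buffer of a convolutional decoder can be run ahead of schedule on cycles borrowed from other qubits. This gives a worst-case latency guarantee at full utilization, and we prove lower bounds showing how close it comes to the optimum.

## Results

Rapids applies $L$ convolutional blocks to a grid of $(d+1)^2$ sites, pools the last block's features, and feeds them to a gated recurrent unit (GRU). We call the circuit that evaluates one block at one site per clock cycle a *lane*. The weights of a lane are fixed in logic.

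The decoder advances in *steps*, each of which takes in one round. Every block looks one round ahead, so a transversal readout must be followed by $L$ blank steps. This buffer accounts for 16.05 of the 20.36 μs at $d=19$. With $s$ lanes per block on $N$ FPGAs, Ref. [4] models the latency in cycles as

$$
T=L\tau+L\Big(\delta+\frac{\tau}{d+1}\Big)+\delta_{\rm out}+(N-1)\lambda,\qquad \tau=\frac{(d+1)^2}{s}. \tag{1}
$$

Here $\tau$ is the duration of a step, $\delta$ the delay of a block, $\delta_{\rm out}$ the delay of the pool and GRU, and $\lambda$ the delay of a chip-to-chip link.

For a decoder that serves one qubit, the first term is essentially unavoidable. Suppose that it evaluates every site, has $S$ lanes in all, and processes rounds in order. We show in Methods that, however the lanes are allocated,

$$
T\ \ge\ \frac{L^2(d+1)^2}{S}+L(\delta-1)+\delta_{\rm out}. \tag{2}
$$

A short buffer therefore requires far more lanes than the syndrome rate does, and the extra lanes are needed only just after a readout.

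We give their remaining time to other qubits. Let syndromes arrive once per *period* of $P$ cycles, and let $K$ code patches take turns on one pipeline with $K\tau\le P$. The hardware per patch can then be the minimum that the syndrome rate requires. Blank steps contain no data, so all $L$ of them can run as soon as the final round arrives. The other patches fall behind while this happens. They then catch up using the turns in which the measured patch would have supplied its blank rounds. The total work is unchanged, and only its order differs.

Call a readout *urgent* if the computation is waiting for it. Let $b$ be the number of urgent readouts on the same pipeline in the last $L+1$ periods, including the present one. Let $D$ be the time for one step to traverse the pipeline. We prove that for every sequence of readouts the backlog stays bounded and

$$
T\ \le\ L\tau+D+(b-1)(L+1)\tau,\qquad 1\le b\le K. \tag{3}
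$$

An isolated readout ($b=1$) thus has the whole pipeline to itself, although its patch accounts for only $1/K$ of the hardware.

The floor of Eq. (1) arises because each added FPGA adds a link to the critical path. To avoid this, we group the blocks into $H$ stages and divide each stage among several FPGAs by strips of columns. Each FPGA recomputes the few neighboring columns on which its strip depends, so FPGAs in the same stage never communicate. If one row takes $\rho$ cycles, then $\tau=\rho(d+1)$ and

$$
D=L\delta+(L-1)(2\rho-1)+\tau-1+\delta_{\rm out}+(H-1)\lambda. \tag{4}
$$

Links now enter through the number of stages, which is at most $L$, and not through the number of FPGAs.

A further saving is available if the pool reads only one line of qubits. Late blocks then need only the sites near that line, and the blank steps, which use only late blocks, become shorter. For $L=d-2$ and a line on the edge of the patch, exactly half of all features are never read. Ref. [4] pools over the support of the logical operator but does not say which representative it uses, and related networks pool over all parallel representatives [16]. Our main results therefore assume nothing about the pool, and we list the gains for a line separately.

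**Table 1. Surface-code designs.** All designs at a given distance compute the same function as the corresponding Rapids network and sustain one round per microsecond for every patch. Shared designs are quoted at $b=1$. Our designs assume that the GRU accepts a round every 80 cycles, or every 60 (B) or 57 (J) cycles. The $d=19$ floor of Eq. (1) presumes 47 cycles.

| Design | Pool | $d$ | FPGAs | Patches | FPGAs per qubit | Latency (μs) |
|---|---|---|---|---|---|---|
| Rapids compact (routed) | | 19 | 1 | 1 | 1 | 20.36 |
| Rapids fast (routed) | | 19 | 2 | 1 | 2 | 12.98 |
| Rapids floor, Eq. (1) | | 19 | 8 | 1 | 8 | 7.87 |
| **A.** Shared | any | 19 | 5 | 5 | **1** | **8.69** |
| **B.** Shared, strips | any | 19 | 13 | 6 | 2.17 | **7.50** |
| Rapids smallest real-time, Eq. (1) | | 27 | 5 | 1 | 5 | 27.4 |
| Rapids floor, Eq. (1) | | 27 | 19 | 1 | 19 | 15.8 |
| **C.** Shared | any | 27 | 23 | 5 | 4.6 | 16.8 |
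| **D.** Shared, strips | any | 27 | 37 | 4 | 9.25 | **12.5** |
| **E.** Compact, skipping | any line | 19 | 1 | 1 | 1 | 16.7 |
| **F.** Shared, skipping | any line | 19 | 4 | 5 | 0.8 | 8.56 |
| **G.** Compact, skipping | edge line | 19 | 1 | 1 | 1 | 12.6 |
| **H.** Fast, skipping | edge line | 19 | 2 | 1 | 2 | 9.10 |
| **I.** Shared, skipping | edge line | 19 | 3 | 5 | 0.6 | 8.18 |
| **J.** Shared, skipping | edge line | 19 | 4 | 7 | 0.57 | 7.38 |

*Surface code.* Design A has 17 lanes per FPGA and one FPGA per logical qubit, as the compact Rapids build does. It answers in 8.69 μs rather than 20.36 μs. Equation (1) needs five FPGAs per logical qubit to do as well. Even with instantaneous links, Eq. (2) shows that a dedicated in-order decoder evaluating every site would need 58 lanes, against our 17 per qubit.

Each further urgent readout within the same 18 μs adds at most 3.6 μs. Design A therefore beats the compact build unless all five of its patches are urgently read out in that interval, when the bound is 23.1 μs.

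A large machine can avoid such collisions. Suppose that it holds at most $M$ patches and makes at most $B$ urgent readouts in any $L+1$ consecutive periods. If the time of each readout is known when its patch is created, then

$$
\lceil M/K\rceil+2(B-1) \tag{5}
$$

pipelines suffice to make $b=1$ always. The measurement bases can still be chosen adaptively. For $M=5000$ and $B=20$, this costs 3.8% more hardware. With no extra hardware, grouping the patches at random gives an expected latency below 8.75 μs.

Designs B and D go below the floor of Eq. (1), with 27% and 49% of the FPGAs per qubit that the floor requires. With an edge-line pool, skipping alone brings one FPGA to 12.6 μs and two FPGAs to 9.1 μs, with no assumption on other readouts. Combined with sharing, it passes the floor with one fourteenth of the hardware per qubit (design J).

There is little room for further gains by rescheduling. If the GRU accepts one round every $g$ cycles, any feature-by-feature evaluation of the network has

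$$
T\ \ge\ L(\delta+g)+\delta_{\rm out}, \tag{6}
$$

even with unlimited hardware and free links. For $g=80$ this is 7.13 μs at $d=19$ and 10.0 μs at $d=27$. Design A is within 22% of this bound, and for a pool that reads every site it uses exactly the minimum number of lanes. Design D is within 25% of the bound.

*Gross code.* Equation (3) does not use the geometry of the code, so it also applies to the routed builds of Ref. [4] once they store a separate history for each patch. The most accurate Gross-code build takes 0.331 μs per round on two FPGAs. Three code blocks can share it, at two thirds of an FPGA each, and an isolated readout keeps the reported latency of 8.02 μs.

*Color code.* The fast $d=15$ build takes 0.174 μs per round on two FPGAs, so it can serve five patches. This gives 6.30 μs at 0.4 FPGAs per logical qubit, compared with 14.79 μs for the compact build on one FPGA.

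## Discussion

We have shown that the Rapids network can approach its minimum latency while using the minimum arithmetic per logical qubit. In the example above, 5000 patches reach 8.7 μs with 5190 FPGAs, where Eq. (1) calls for 25,000. The same argument applies to custom silicon. The 0.30 μs per round estimated in Ref. [4] would let three patches share one set of arithmetic units at the estimated 6.5 μs.

These results have limits. Equality of the outputs and the bounds on scheduling are exact, but the times in microseconds rest on a model, as does the floor with which we compare them. Placement and routing must still confirm the clock rate, the memories and the links. Like Ref. [4], we treat memory experiments ending in a transversal readout, and not lattice surgery. We preserve the accuracy of Rapids and do not improve it. By Eq. (6), much lower latencies will need a shallower network, faster blocks or a faster recurrence.

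## Methods

### Network and cost model

Let $\mathcal N(v)$ be the $3\times3$ neighborhood of site $v$ within the grid, and let the rounds be $1,\dots,R$, with $R>L$. The feature $x^\ell_t(v)$ of block $\ell$ is a fixed function of the features $x^{\ell-1}_{t'}(v')$ with $|t'-t|\le1$ and $v'\in\mathcal N(v)$. Features outside the grid or the experiment are zero, and $x^0$ is the embedded syndrome. The pool reads $x^L_t$ on a set $Q$ of sites. Define the *live* sites by

$$
Y_L=Q,\qquad Y_{\ell-1}=\bigcup_{v\in Y_\ell}\mathcal N(v),\qquad w_\ell=|Y_\ell|.
$$

Live features read only live features. By induction on $\ell$, any schedule that evaluates each live feature from its correct inputs supplies the pool with the same integers as Rapids. We leave the pool and GRU computations unchanged, so the final output is identical. To assume nothing about the pool, we take $Q$ to be the whole grid.

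A lane starts one evaluation per cycle, and the result is usable $\delta$ cycles later. Suppose that the last pooled feature of round $t$ is usable at time $f_t$. The output stage accepts that round at $a_t=\max(f_t,a_{t-1}+g)$, and the decision appears at $a_R+\delta_{\rm out}$.

We take the constants from Ref. [4]:

- The clock runs at 400 MHz, so $P=400$.
- The delays are $\delta=64$, $\delta_{\rm out}=404$ and $\lambda=116$ (0.29 μs).
- A lane of width $C$ uses $10C$ of the $0.8\times14{,}352$ usable DSP slices of an FPGA.
- The networks have $(L,C)=(17,64)$ at $d=19$ and $(25,96)$ at $d=27$. The latter is the extrapolation used in Ref. [4].

An FPGA therefore holds $\kappa=17$ whole lanes at $d=19$ and $\kappa=11$ at $d=27$. Equation (1) allows fractional lanes and has no limit $g$. In microseconds it reads $3.73+16.91/N+0.29(N-1)$ at $d=19$, and $5.01+106.1/N+0.29(N-1)$ at $d=27$. These expressions give the baselines in Table 1.

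Our default $g=80$ is based on the routed color-code build with $C=72$, which processes a round in 74 cycles. The fastest routed build in Ref. [4], which is narrower, takes 56.

### Pipelines

In step $i$ of a patch, block $\ell$ evaluates round $i-\ell$, provided that $1\le i-\ell\le R$. Its inputs are the outputs of block $\ell-1$ in steps $i-2$, $i-1$ and $i$. Step $R$ takes in the readout, and steps $R+1,\dots,R+L$ are blank. We measure latency from the moment the final round is available.

Give block $\ell$ a number $s_\ell$ of lanes, with $s_1\ge\dots\ge s_L$, and put $c_\ell=\lceil w_\ell/s_\ell\rceil$. Rank the sites of each $Y_\ell$ from zero in row-major order. Choose $m_\ell\ge0$ so that the site of rank $j$ in $Y_\ell$ reads only sites of rank at most $j+m_\ell$ in $Y_{\ell-1}$. In a step that starts at time $A$, block $\ell$ starts the site of rank $j$ at

$$
A+D_\ell+\lfloor j/s_\ell\rfloor,\qquad D_1=0,\quad D_\ell=D_{\ell-1}+\delta+r_\ell,\quad r_\ell=\lceil m_\ell/s_{\ell-1}\rceil .
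$$

Every input is usable in time, because

$$
\Big\lfloor\frac{j+m_\ell}{s_{\ell-1}}\Big\rfloor\le\Big\lfloor\frac{j}{s_{\ell-1}}\Big\rfloor+r_\ell\le\Big\lfloor\frac{j}{s_\ell}\Big\rfloor+r_\ell ,
$$

and inputs from earlier steps are ready earlier still. Suppose that steps start at least $\tau\ge\max(g,c_1,\dots,c_L)$ apart. Then no lane is used twice in one cycle and the GRU never stalls.

List the lanes in order of their blocks and fill $N=\lceil\sum_\ell s_\ell/\kappa\rceil$ FPGAs from this list, with the output stage on the last. A block may straddle two FPGAs. Lanes of one block do not read each other's results, so data flow only forward. Running the $k$th FPGA $(k-1)\lambda$ cycles late therefore preserves every dependency, as in standard retiming [17]. A step traverses this chain in

$$
D=L\delta+\sum_{\ell=2}^{L}r_\ell+c_L-1+\delta_{\rm out}+(N-1)\lambda. \tag{7}
$$

In blank step $R+u$, only blocks $\ell\ge u$ are active. On a pipeline with one patch, this step may therefore start $\tau_u=\max(g,c_u,\dots,c_L)$ cycles after its predecessor. The latency is then

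$$
T=\sum_{u=1}^{L}\tau_u+D. \tag{8}
$$

Unlike Eq. (1), these formulas charge for streaming the final round itself. Applied to the two routed $d=19$ builds at their own clock rates, with every site live, they give 21.3 and 13.2 μs. The reported values are 20.36 and 12.98 μs, so our accounting errs on the slow side.

### Strips

Divide the blocks into $H$ consecutive stages. Place the last stage on one FPGA together with the output stage. For every other stage, partition the columns into strips, with one FPGA per strip.

At the block $j$ places before the end of its stage, an FPGA evaluates its strip widened by $j$ columns on each side, clipped to the grid. Each block then finds all its inputs on the same FPGA, except the first block of the stage, which receives them directly from the previous stage. A block that evaluates $a$ columns is given $\lceil a/\rho\rceil$ lanes, so that it completes a row in $\rho$ cycles.

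On every FPGA, block $\ell$ begins row $y$ at $A+D_\ell+\rho y$. Block $\ell-1$ has started all sites of row $y+1$ by $A+D_{\ell-1}+\rho(y+2)-1$. It therefore suffices to take

$$
D_\ell=D_{\ell-1}+\delta+2\rho-1,
$$

with an extra $\lambda$ at each stage boundary. The last site of block $L$ starts at $A+D_L+\tau-1$. Adding $\delta+\delta_{\rm out}$ gives Eq. (4). Steps may start every $\tau=\rho(d+1)$ cycles, provided that $\tau\ge g$.

### Sharing

Consider any pipeline that accepts a step every $\tau$ cycles and returns its output $D$ cycles later, with $K\tau\le P$. Give it $K$ *slots*. Each step carries its slot number, and the blocks and GRU keep a separate history for each slot. The steps of a slot run in order, so interleaving the slots changes no value.

Each real step is *assigned* to the period in which its round arrives. The blank steps of a readout in period $n$ are assigned to periods $n+1,\dots,n+L$, during which the slot stays reserved. Thus each slot has at most one step assigned to any period. It also has at most one readout in any $L+1$ consecutive periods, so $b\le K$.

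A step is *released* at the start of its assigned period. The exception is that all blank steps of an urgent readout are released together with its final round. The scheduler never idles while a released step is waiting. It serves the slot with the earliest urgent readout whose last step has not started, breaking ties by slot number. If there is no such slot, it serves the oldest waiting step.

*Backlog.* We use a busy-period argument, as in network calculus [18]. Count each step as occupying the input for $\tau$ cycles. Let $U(n)$ be the occupancy still outstanding at the start of period $n$, before that period's releases. Let $b'$ be the number of urgent readouts in periods $n-L,\dots,n-1$. We claim that

$$
U(n)\le b'L\tau\le KL\tau. \tag{9}
$$

Suppose that $U(n)>0$, and let $m<n$ be the last period with $U(m)=0$. Releases occur only at the starts of periods, so an idle moment in period $k$ would force $U(k+1)=0$. The input is therefore busy throughout periods $m,\dots,n-1$. If $J$ steps were released in those periods, then

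$$
U(n)=J\tau-(n-m)P.
$$

All $J$ steps are assigned to period $m$ or later, so at most $K(n-m)$ of them are assigned to periods before $n$. The rest were released early. They are blank steps of urgent readouts in periods $n-L,\dots,n-1$, and there are at most $b'L$ of them. Since $K\tau\le P$, Eq. (9) follows.

*Latency.* Consider an urgent readout in period $n$. That period contains $b-b'$ urgent readouts, each of which releases $L+1$ steps. Until the last step of our readout starts, the scheduler is never idle. It starts only steps needed to complete urgent readouts from period $n$ or earlier. Each such step is either counted in $U(n)$ or is among those just released. Their total occupancy, including any step already in progress, is at most

$$
b'L\tau+(b-b')(L+1)\tau\le b(L+1)\tau .
$$

The last step of our readout therefore starts within $[b(L+1)-1]\tau$ cycles. Adding $D$ gives Eq. (3).

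*Assigning patches.* Let $M$ count all patches that occupy or reserve a slot. When a patch with urgent readout in period $n$ is created, at most $2(B-1)$ other urgent readouts lie within $L$ periods of $n$. Exclude the pipelines already holding those patches. By Eq. (5), the remaining pipelines have at least $M$ slots, of which at most $M-1$ are taken, so one is free. A patch without an urgent readout can take any free slot. This rule keeps $b=1$ for every urgent readout.

Alternatively, let $K$ divide $M$ and group the $M$ slots uniformly at random, independently of the readout schedule. Two given slots share a pipeline with probability $(K-1)/(M-1)$, so

$$
\mathbb E[b]\le1+\frac{(K-1)(B-1)}{M-1}.
$$

Inserting this in Eq. (3) gives the expected latency quoted above.

### Evaluation

*Whole grid.* Here $w_\ell=(d+1)^2$ and $m_\ell=d+2$. Design A has five lanes per block, and design C has ten.

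*Strips.* Both designs use $\rho=3$.

- Design B has three stages of five blocks, each cut into four strips of five columns. An interior strip evaluates 5, 7, 9, 11 and 13 columns, which takes 17 lanes. The last stage has two blocks and 14 lanes.
- Design D has six stages of four blocks, each cut into strips of 6, 4, 4, 4, 4 and 6 columns. An interior strip evaluates 4, 6, 8 and 10 columns, and an outer strip 6, 7, 8 and 9. Either takes 11 lanes. The last stage has one block and 10 lanes.

*Lines.* For a pool along one line of data qubits, $Q$ consists of the two adjacent rows of the check grid. We stream the rows starting from the nearer edge.

- For an edge line, $w_\ell=(d+1)(L+2-\ell)$ and $m_\ell=d+2$. With $L=d-2$, the sum of the $w_\ell$ is $L(d+1)^2/2$, half of the total.
- For any line at $d=19$, $w_\ell\le20\min(20,\,36-2\ell)$. We may take $m_\ell=21$ for $\ell\le8$. For $\ell\ge9$, the set $Y_{\ell-1}$ may begin one row before $Y_\ell$, so we take $m_\ell=41$.

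Designs F, I and J use $s_\ell=\lceil w_\ell/\tau\rceil$, with the upper bound on $w_\ell$ for F. Designs E, G and H keep the lanes and clock rates of the routed builds (423.7 MHz for compact, 408.2 MHz for fast) and use Eq. (8).

**Extended Data Table 1. Latency in cycles.** The buffer is $L\tau$ or $\sum_u\tau_u$. The offsets are $\sum_\ell r_\ell$ or $(L-1)(2\rho-1)$. The tail is $c_L-1$ or $\tau-1$. Each total also includes $L\delta+\delta_{\rm out}$, which is 1492 at $d=19$ and 2004 at $d=27$.

| Design | $\tau$ | Lanes | Buffer | Offsets | Tail | Links | Total |
|---|---|---|---|---|---|---|---|
| A | 80 | 85 | 1360 | 80 | 79 | 464 | 3475 |
| B | 60 | 194 | 1020 | 80 | 59 | 348 | 2999 |
| C | 80 | 250 | 2000 | 72 | 78 | 2552 | 6706 |
| D | 84 | 406 | 2100 | 120 | 83 | 696 | 5003 |
| E | varies | 17 | 5040 | 516 | 39 | 0 | 7087 |
| F | 80 | 65 | 1360 | 186 | 39 | 348 | 3425 |
| G | varies | 17 | 3460 | 336 | 39 | 0 | 5327 |
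| H | varies | 34 | 1910 | 176 | 19 | 118 | 3715 |
| I | 80 | 49 | 1360 | 148 | 39 | 232 | 3271 |
| J | 57 | 68 | 969 | 102 | 39 | 348 | 2950 |

### Storage and chip-to-chip links

Like Eq. (1), our model does not charge for memories or control, and it takes $\lambda$ to be independent of the width of a link. We record here what the designs require.

Each block stores its recent input rounds once per slot. In design A, an FPGA holds parts of at most five blocks, each with five slots. It thus stores at most 25 histories, against 17 in the compact build. Waiting steps need only their raw syndrome bits. Strips and skipping require addressed window memories in place of plain line buffers.

A cut inside block $\ell$ carries the outputs of block $\ell-1$ and of some lanes of block $\ell$. In design A this is at most nine feature vectors per cycle, or 1.8 Tb/s. The eight-FPGA design at the floor of Eq. (1) carries 8.4 vectors per cycle. The largest input to an FPGA is 6.7 vectors per cycle in design B. It is 9.3 in design D, against 9.1 at the $d=27$ floor.

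### Latency limits

The following bounds apply to implementations that evaluate each live feature on a lane after its inputs are usable. They do not apply to other decoders or to algebraic rewritings of the network.

*Hardware.* Every round of every patch requires $\sum_\ell w_\ell$ evaluations. A bounded backlog therefore needs at least $\sum_\ell w_\ell/P$ lanes per patch. At $d=19$ this is 17 for the whole grid, which design A attains. For an edge line it is 8.5, against 9.8 in design I.

*Depth.* For $v\in Q$, the features

$$
x^0_R(v),\ x^1_{R-1}(v),\ \dots,\ x^L_{R-L}(v)
$$

form a chain of dependencies. Hence $f_{R-L}\ge L\delta$. The GRU must accept $L$ further rounds after round $R-L$, so $a_R\ge L\delta+Lg$. This proves Eq. (6).

*Dedicated decoders.* Suppose that block $\ell$ has $s_\ell$ lanes and never starts a site of round $t+1$ in an earlier cycle than a site of round $t$. If a feature is computed more than once, consider only its first evaluation. Let $F_\ell$ be the cycle in which block $\ell$ starts its last live site of round $R$.

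In block 1, rounds $R-1$ and $R$ both read the final syndrome, so $F_1\ge2w_1/s_1-1$. For $\ell\ge2$, the site started at $F_{\ell-1}$ lies in $Y_{\ell-1}$. It is therefore read by a live site of block $\ell$ in round $R-1$. That site starts no earlier than $F_{\ell-1}+\delta$, and all $w_\ell$ sites of round $R$ start no earlier than it does. Thus

$$
F_\ell\ge F_{\ell-1}+\delta+w_\ell/s_\ell-1 .
$$

Summing over the blocks and using $T\ge F_L+\delta+\delta_{\rm out}$ gives

$$
T\ \ge\ \frac{w_1}{s_1}+\sum_{\ell=1}^{L}\frac{w_\ell}{s_\ell}+L(\delta-1)+\delta_{\rm out}. \tag{10}
$$

By the Cauchy–Schwarz inequality, the sum is at least $(\sum_\ell\sqrt{w_\ell})^2/S$, where $S=\sum_\ell s_\ell$. Setting $w_\ell=(d+1)^2$ proves Eq. (2). For an edge line with one lane per block, Eq. (10) gives 5235 cycles. Design G is within 2% of this.

*Simultaneous readouts.* In block $\ell$, the last $\ell+1$ rounds all depend on the readout. If $b$ patches are read out together on $S$ lanes, one of them therefore waits at least

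$$
\frac bS\sum_{\ell=1}^{L}(\ell+1)\,w_\ell
$$

cycles. For the lanes of design A with every site live, this is $800b$ cycles, while Eq. (3) grows by 1440 cycles per readout. The linear dependence on $b$ is unavoidable, and our slope is within a factor of 1.8 of the best possible.
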